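\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\ua}{\mathbf{a}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\REF}{{\rm REF}}
\newcommand{\FRR}{{\rm FRR}}
\newcommand{\wt}{{\rm wt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of Abdesselam's formula for the coefficients of
multidimensional resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abdesselam expressed every coefficient of the resultant of $n$ forms in $n$
variables as a signed sum of products of multinomial coefficients. We give a
short proof of his formula, for all $n$ and all degrees, from the three
defining properties of the resultant and the Nullstellensatz. Inertia forms
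are not used. We evaluate the resultant on systems which vanish at the single
point $(1,\ldots,1)$. Its monomials then become explicit polynomials whose
lowest terms are pairwise distinct, once we set aside those governed by a
resultant in one variable less. The formula follows by comparing
coefficients. The same identity shortens the derivation of Sombra's height
bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $n\ge 1$ and degrees $d_1,\ldots,d_n\ge 1$, and put
$\Delta=d_1\cdots d_n$ and $\delta_i=\Delta/d_i$. Let $F_1,\ldots,F_n$ be
complex forms of these degrees in the variables $x_1,\ldots,x_n$. Their
{\it resultant} $\Res=\Res_{d_1,\ldots,d_n}$ is the polynomial in their
coefficients which is characterized by three properties.
\begin{itemize}
\item {\bf A1:} It vanishes exactly when the forms have a common root in
$\mathbb{C}^n\backslash\{0\}$.
\item {\bf A2:} For each $i$, it is homogeneous of degree $\delta_i$ in the
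coefficients of $F_i$.
\item {\bf A3:} Its value on the diagonal system
$(x_1^{d_1},\ldots,x_n^{d_n})$ is $1$.
\end{itemize}
The existence of this polynomial is classical, see~\cite[Ch. 3]{CLO},
\cite[Ch. 13]{GKZ} or~\cite{Jouanolou}. We take {\bf A1}--{\bf A3} as the
definition, as in~\cite{Abd}, and assume nothing else about resultants.

The traditional general formulas for $\Res$, such as
Macaulay's~\cite{Macaulay}, are quotients of determinants. Morozov and
Shakirov~\cite{MorozovS} found a polynomial expansion which extends the
identity $\log\det={\rm tr}\log$. Recently, Andrews, Garg and
Schost~\cite{AGS} used the Poisson formula to compute $\Res$ by arithmetic
circuits of constant depth. Our subject is the formula of
Abdesselam~\cite[Thm. 5.1]{Abd}, which gives each individual coefficient of
$\Res$ as a signed sum of products of multinomial coefficients. It is
Theorem~\ref{mainthm} below. The original proof is the only earlier one we
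know of.

That proof treats $\Res$ as an inertia form in the sense of Mertens and
Hurwitz~\cite{Hurwitz}. A substitution involving the indeterminates $x_j$
produces a large family of linear equations for the coefficients, each
carrying a condition on weights. One equation is selected for each unknown,
and triangularity is derived from the weight conditions. This analysis is set
up in~\cite[Lem. 3.1]{Abd} and then adapted twice: first to show that all
monomials of $\Res$ have the same weight~\cite[Thm. 3.1]{Abd}, and then to
solve for their coefficients~\cite[Lem. 5.2]{Abd}. The passage from $n$ to
$n-1$ variables rests on the product and Laplace formulas, quoted
from~\cite{Jouanolou}.

The present proof differs in three ways.
\begin{enumerate}
\item One remark on zero sets (Lemma~\ref{zerolem}) gives both the weight of
the monomials and the passage to $n-1$ variables, before any linear system is
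written.
\item Once the weight is known, the $x_j$ carry no further information, and we
set them all equal to $1$. The whole linear system is then the one-line
identity~(\ref{keyeq}). Inertia forms and the weight conditions on the
equations disappear.
\item Triangularity becomes the statement that certain summands
of~(\ref{keyeq}) have distinct lowest terms. It is proved once, without
distinguishing cases (Lemma~\ref{injlem}).
\end{enumerate}

The choice of two distinguished monomials in each form, the partial order, and
the plan of back substitution followed by reduction of the dimension are
Abdesselam's. They are built into the statement of his formula. The relations
$y_{j-1}=d_jy_j$ in the proof of Lemma~\ref{injlem} are also
from~\cite{Abd}. The facts in \S\ref{notationsec} are classical, as is the
irreducibility argument by which we prove them. Our substitution is a
specialization of the Mertens--Hurwitz one. The idea that a torus action and a
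single linear space determine such a hypersurface underlies the Horn--Kapranov
parametrization~\cite{Kapranov,CuetoD}, from which discriminants have been
computed by linear algebra in~\cite{Emiris}.

In \S\ref{notationsec} we fix notation and draw two consequences of the
axioms. In \S\ref{systemsec} we obtain the triangular system, and in
\S\ref{formulasec} we solve it, which completes the proof. An example is
worked out in \S\ref{binarysec}, the height bound is derived in
\S\ref{heightsec}, and \S\ref{outlooksec} comments on the multigraded case.

\section{Notations, definitions, and two classical facts}
\label{notationsec}

Let $\mathbb{N}=\{0,1,\ldots\}$ and $[q]=\{1,\ldots,q\}$, and let
$e_1,\ldots,e_n$ be the standard basis of $\mathbb{Z}^n$. We write
$F_i=\sum_{\alpha}a_{i,\alpha}\ux^{\alpha}$, so that the variables of $\Res$
are indexed by the set of {\it cells}
\[
\mathbb{D}=\{(i,\alpha)\in[n]\times\mathbb{N}^n\ |\
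\alpha_1+\cdots+\alpha_n=d_i\}\ .
\]
A {\it filling} $A\in\mathbb{N}^{\mathbb{D}}$ encodes the monomial
$\ua^A=\prod a_{i,\alpha}^{A_{i,\alpha}}$, and $r_A$ denotes the coefficient
of this monomial in $\Res$. The $i$-th {\it row sum} of $A$ is
$\sum_\alpha A_{i,\alpha}$, and its {\it weight} is
$\wt(A)=\sum_{i,\alpha}A_{i,\alpha}\,\alpha$. For $X\subset\mathbb{D}$, the
filling $\mathbf{1}_XA$ agrees with $A$ on $X$ and vanishes elsewhere. Keeping
the names used in~\cite{Abd}, we put
\begin{align*}
\REF&=\{A\ |\ A\ \text{has row sums}\ \delta_1,\ldots,\delta_n\
\text{and weight}\ (\Delta,\ldots,\Delta)\}\ ,\\
\FRR&=\{A\in\REF\ |\ A_{1,d_1e_1}=\delta_1\}\ .
\end{align*}

Throughout, a superscript $(\ell)$ on an object denotes the same object for
the degrees $d_\ell,\ldots,d_n$, with forms and variables numbered from $\ell$
to $n$. Thus $\Res^{(\ell)}=\Res_{d_\ell,\ldots,d_n}$ has coefficients
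$r^{(\ell)}_A$. We identify its set of cells with
\[
\mathbb{D}^{(\ell)}=\{(i,\alpha)\in\mathbb{D}\ |\ i\ge\ell,\
\alpha_1=\cdots=\alpha_{\ell-1}=0\}\ ,
\]
and extend its fillings by zero to $\mathbb{D}$.

\begin{lemma}\label{zerolem}
Let $G$ be a polynomial with the same complex zeros as $\Res$, and suppose
$\deg G=k\deg\Res$ for an integer $k\ge 1$. Then $G=c\,\Res^k$ for a constant
$c$.
\end{lemma}

\noindent{\bf Proof:}
Let $L$ be the vector space of systems vanishing at $(1,\ldots,1)$. By
{\bf A1}, the zero set of $\Res$ is the image of the irreducible variety
${\rm GL}_n(\mathbb{C})\times L$ under $(g,F)\mapsto F\circ g$, so it is
irreducible. By the Nullstellensatz, $G$ and $\Res$ are therefore constant
multiples of powers of one irreducible polynomial. Now compare degrees.
\qed

\begin{proposition}\label{factsprop}
{\rm (i)} We have $r_A=0$ unless $A\in\REF$.

\noindent{\rm (ii)} If $n\ge2$ and $B\in\FRR$, then
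\[
r_B=\sum_{\substack{B_1,\ldots,B_{d_1}\in\REF^{(2)}\\
B_1+\cdots+B_{d_1}=\mathbf{1}_{\mathbb{D}^{(2)}}B}}
r^{(2)}_{B_1}\cdots r^{(2)}_{B_{d_1}}\ .
\]
\end{proposition}

\noindent{\bf Proof:}
(i) The row sums are given by {\bf A2}. For $t\in(\mathbb{C}^{\ast})^n$,
replacing each $x_j$ by $t_jx_j$ in the forms turns $\Res$ into
$G=\sum_A r_A\,t^{\wt(A)}\ua^A$. This has the same zeros and degree as $\Res$,
so $G=c\,\Res$. Evaluation on the diagonal system gives
$c=\prod_it_i^{d_i\delta_i}=(t_1\cdots t_n)^\Delta$. As $t$ is arbitrary,
$r_A\neq0$ forces $\wt(A)=(\Delta,\ldots,\Delta)$.

(ii) Let $G$ be obtained from $\Res$ by setting $F_1=x_1^{d_1}$ and deleting
from $F_2,\ldots,F_n$ all terms which contain $x_1$. By {\bf A1}--{\bf A3},
$G$ has the same zeros as $\Res^{(2)}$, has degree
$\delta_2+\cdots+\delta_n=d_1\deg\Res^{(2)}$, and equals $1$ on the diagonal
system. Lemma~\ref{zerolem}, applied to $\Res^{(2)}$, gives
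$G=(\Res^{(2)})^{d_1}$.

A monomial of $\Res$ can survive this specialization only if its filling is in
$\FRR$. Conversely, for $B\in\FRR$, the cell $(1,d_1e_1)$ already accounts for
the first row sum and for the first component of the weight. Hence $B$ has no
other nonzero entry outside $\mathbb{D}^{(2)}$, and $r_B$ is the coefficient
of $\ua^{\mathbf{1}_{\mathbb{D}^{(2)}}B}$ in $G$. It remains to expand the
$d_1$-th power, using (i) for $\Res^{(2)}$.
\qed

\section{The triangular system, from a single common root}
\label{systemsec}

Let $n\ge2$. In each form we single out two distinct monomials, with exponents
\[
\varepsilon_i=d_ie_i\ ,\qquad
\tau_i=\begin{cases}(d_i-1)e_1+e_{i+1}&\text{if } i<n\ ,\\
d_ne_1&\text{if } i=n\ .\end{cases}
\]
Let $\mathbb{S}$ consist of all cells other than the $(i,\varepsilon_i)$ and
the $(i,\tau_i)$. For a filling $A$, put
\[
u_i(A)=A_{i,\varepsilon_i}\ ,\qquad
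v_i(A)=A_{i,\tau_i}\ ,\qquad
u(A)=\sum_{i=1}^n u_i(A)\ ,\qquad
\overline{A}=\mathbf{1}_{\mathbb{S}}A\ ,
\]
and let $\mathcal{Z}(A)$ be the sum of the entries of $\overline{A}$.

\begin{lemma}\label{injlem}
The map $A\mapsto\overline{A}$ is injective on $\REF\backslash\FRR$.
\end{lemma}

\noindent{\bf Proof:}
Suppose $\overline{A}=\overline{B}$, and let $y_i=u_i(A)-u_i(B)$. Equality of
row sums gives $v_i(A)-v_i(B)=-y_i$, so equality of weights gives
$\sum_iy_i(\varepsilon_i-\tau_i)=0$. For $j\ge2$, the $j$-th component of this
relation reads $y_{j-1}=d_jy_j$. Hence $y_1=\delta_1y_n$. But $u_1(A)$ and
$u_1(B)$ both lie in $\{0,\ldots,\delta_1-1\}$, so $|y_1|<\delta_1$. Thus
$y_n=0$, all the $y_i$ vanish, and $A=B$.
\qed

\medskip
For $A,B\in\REF$, write $B\prec A$ if $A\notin\FRR$ and either $B\in\FRR$ or
$\mathcal{Z}(B)<\mathcal{Z}(A)$. This is a strict partial order. For
$A\in\REF\backslash\FRR$ and $B\in\REF$, define $M\in\mathbb{Z}^{\mathbb{D}}$
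by
\[
M_{i,\varepsilon_i}=0\ ,\qquad
M_{i,\tau_i}=u_i(A)+v_i(A)-v_i(B)\ ,\qquad
M_{i,\alpha}=A_{i,\alpha}-B_{i,\alpha}\ \ \text{on}\ \mathbb{S}\ .
\]
Its $i$-th row sum is $\delta_i-(\delta_i-u_i(B))=u_i(B)$. We put
\begin{equation}\label{Teq}
\mathscr{T}(A,B)=(-1)^{u(A)+u(B)+1}\ \prod_{i=1}^n
\frac{u_i(B)!}{\prod_\alpha M_{i,\alpha}!}
\end{equation}
if $M$ has no negative entry, and $\mathscr{T}(A,B)=0$ otherwise.

\begin{proposition}\label{recprop}
Every $A\in\REF\backslash\FRR$ satisfies
$r_A=\sum_{B\prec A}\mathscr{T}(A,B)\,r_B$.
\end{proposition}

\noindent{\bf Proof:}
Leave the variables indexed by $\mathbb{S}$ free, let $\sigma_i$ be the sum of
those which belong to $F_i$, and set
\[
a_{i,\tau_i}=1\ ,\qquad a_{i,\varepsilon_i}=-1-\sigma_i\ .
\]
The coefficients of each $F_i$ now add up to zero, so $(1,\ldots,1)$ is a
common root. By {\bf A1} and Proposition~\ref{factsprop}(i), we have the
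polynomial identity
\begin{equation}\label{keyeq}
\boxed{\ \sum_{B\in\REF}(-1)^{u(B)}\ r_B\ \ua^{\overline{B}}\
\prod_{i=1}^n(1+\sigma_i)^{u_i(B)}=0\ }
\end{equation}
Take the coefficient of $\ua^{\overline{A}}$. By the multinomial theorem, with
$M_{i,\tau_i}$ counting how often the summand $1$ is chosen from $1+\sigma_i$,
the contribution of $B$ is $(-1)^{u(A)+1}\mathscr{T}(A,B)\,r_B$. Therefore
$\sum_B\mathscr{T}(A,B)\,r_B=0$, and here $\mathscr{T}(A,A)=-1$.

Any other $B$ which contributes has $\overline{B}\le\overline{A}$ entrywise.
Either $B\in\FRR$, or else $\overline{B}\neq\overline{A}$ by
Lemma~\ref{injlem}, and then $\mathcal{Z}(B)<\mathcal{Z}(A)$. This says that
$B\prec A$.
\qed

\section{The formula, by induction on the number of variables}
\label{formulasec}

For $n\ge 2$, $A\in\REF$ and $B\in\FRR$, define a sum over descending chains in
$\REF$,
\[
\mathscr{C}(A,B)=\sum_{k\ge0}\ \
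\sum_{A=A_0\succ A_1\succ\cdots\succ A_k=B}\ \
\prod_{j=1}^k\mathscr{T}(A_{j-1},A_j)\ ,
\]
in which the term $k=0$ is $1$ if $A=B$ and $0$ otherwise. For
$B_1,\ldots,B_{d_1}\in\REF^{(2)}$, let
\[
\mathscr{W}(A;B_1,\ldots,B_{d_1})=
\sum_{\substack{B\in\FRR\\
\mathbf{1}_{\mathbb{D}^{(2)}}B=B_1+\cdots+B_{d_1}}}\mathscr{C}(A,B)\ .
\]
By our convention on superscripts, this also defines
$\mathscr{W}^{(\ell)}(A;B_1,\ldots,B_{d_\ell})$ for $1\le\ell<n$,
$A\in\REF^{(\ell)}$ and $B_j\in\REF^{(\ell+1)}$.

Finally, let ${\rm Word}^{(\ell)}=[d_1]\times\cdots\times[d_{\ell-1}]$ for
$\ell\in[n]$. These words form a tree. Its root is the empty word
$\varnothing$, and for $\ell<n$ the children of
$\mathsf{w}\in{\rm Word}^{(\ell)}$ are
$\mathsf{w}1,\ldots,\mathsf{w}d_\ell$. A {\it labeling} $\mathscr{B}$ of the
tree assigns a filling $B_{\mathsf{w}}\in\REF^{(\ell)}$ to each
$\mathsf{w}\in{\rm Word}^{(\ell)}$, for all $\ell\in[n]$.

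\begin{theorem}[Abdesselam]\label{mainthm}
Let $n\ge1$ and $d_1,\ldots,d_n\ge1$. Then
$\Res_{d_1,\ldots,d_n}=\sum_{A\in\REF}r_A\,\ua^A$, with
\[
r_A=\sum_{\mathscr{B}}\ \prod_{\ell=1}^{n-1}\
\prod_{\mathsf{w}\in{\rm Word}^{(\ell)}}
\mathscr{W}^{(\ell)}\left(B_{\mathsf{w}};
B_{\mathsf{w}1},\ldots,B_{\mathsf{w}d_\ell}\right)\ ,
\]
the sum being over all labelings with $B_\varnothing=A$. In particular, every
$r_A$ is an integer.
\end{theorem}

\noindent{\bf Proof:}
The first assertion is Proposition~\ref{factsprop}(i). We prove the second by
induction on $n$. For $n=1$, {\bf A2} and {\bf A3} give $\Res=a_{1,d_1e_1}$,
and the formula consists of one empty product.

Let $n\ge2$. Apply Proposition~\ref{recprop} repeatedly, until only fillings
in $\FRR$ remain. This terminates, since $\prec$ is a strict order on a finite
set, and gives $r_A=\sum_{B\in\FRR}\mathscr{C}(A,B)\,r_B$. By
Proposition~\ref{factsprop}(ii),
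\[
r_A=\sum_{B_1,\ldots,B_{d_1}\in\REF^{(2)}}
\mathscr{W}(A;B_1,\ldots,B_{d_1})\
r^{(2)}_{B_1}\cdots r^{(2)}_{B_{d_1}}\ .
\]
Expand each $r^{(2)}_{B_j}$ by the induction hypothesis, as a sum over
labelings of the subtree rooted at the one-letter word $j$. A labeling of the
whole tree with $B_\varnothing=A$ is the same as a choice of labelings of
these $d_1$ subtrees, so we obtain the stated sum.
\qed

\begin{remark}
This is exactly the formula of~\cite[Thm. 5.1]{Abd}. There, the sets of cells
$(i,\varepsilon_i)$ and $(i,\tau_i)$ are called $\mathbb{E}$ and $\mathbb{T}$,
our $u(A)$ is $\|\mathbf{1}_{\mathbb{E}}A\|$, and our $M$ is
$\mathbf{1}_{\mathbb{D}\backslash\mathbb{E}}(A-B)
+P_{\mathbb{T}}(\mathbf{1}_{\mathbb{E}}A)$, so (\ref{Teq}) is the same
transition matrix. The definition of $\mathscr{C}$ there separates the term
$k=0$ and requires $A_0,\ldots,A_{k-1}\notin\FRR$. That requirement is
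automatic, because the elements of $\FRR$ are minimal for $\prec$.
\end{remark}

\section{The case of two binary quadratics}
\label{binarysec}

Let $F_1=a_0x_1^2+a_1x_1x_2+a_2x_2^2$ and $F_2=b_0x_1^2+b_1x_1x_2+b_2x_2^2$.
The free variables are $p=a_2$ and $q=b_1$, and our substitution is
$a_1=b_0=1$, $a_0=-1-p$, $b_2=-1-q$. There are eight fillings in $\REF$, of
which only the first below is in $\FRR$.
\[
\begin{array}{l|l|c|r}
\ua^A&\text{after substitution}&\ua^{\overline{A}}&r_A\\ \hline
a_0^2b_2^2&(1+p)^2(1+q)^2&1&1\\ \hline
a_1^2b_0b_2&-(1+q)&1&1\\
a_0a_2b_0b_2&p(1+p)(1+q)&p&-2\\
a_0a_1b_1b_2&q(1+p)(1+q)&q&-1\\
a_2^2b_0^2&p^2&p^2&1\\
a_1a_2b_0b_1&pq&pq&-1\\
a_1^2b_1^2&q^2&q^2&0\\
a_0a_2b_1^2&-pq^2(1+p)&pq^2&1
\end{array}
\]
The first coefficient is $1$ by {\bf A3}. The other seven lowest monomials
$\ua^{\overline{A}}$ are distinct, as Lemma~\ref{injlem} predicts. Cancelling
them from top to bottom in~(\ref{keyeq}) fills in the last column, and we
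recover the expansion of the Sylvester determinant.

\section{Application to the height}
\label{heightsec}

In~\cite[\S8]{Abd}, the recursion is used to recover a bound of
Sombra~\cite{Sombra}, by estimating the powers of $\mathscr{T}$.
Identity~(\ref{keyeq}) replaces those estimates by a single one. Let $\|G\|$
be the sum of the moduli of the coefficients of a polynomial $G$. Let
$N_i=\binom{d_i+n-1}{n-1}$ be the number of coefficients of $F_i$, and put
$K=\sum_i\delta_iN_i$.

\begin{lemma}\label{normlem}
For $n\ge2$, we have
$\|\Res\|\le4\,(3K)^{\delta_1+\cdots+\delta_n}\,\|\Res^{(2)}\|^{d_1}$.
\end{lemma}

\noindent{\bf Proof:}
Put $\rho=1/(3K)$, $X=\sum_{A\notin\FRR}|r_A|\,\rho^{\mathcal{Z}(A)}$ and
$Y=\sum_{B\in\FRR}|r_B|$, all fillings being in $\REF$. For fixed $B$, the
number $|\mathscr{T}(A,B)|$ is the coefficient of $\ua^{\overline{A}}$ in
$\ua^{\overline{B}}\prod_i(1+\sigma_i)^{u_i(B)}$, and the monomials
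$\ua^{\overline{A}}$ are distinct by Lemma~\ref{injlem}. Setting every
variable equal to $\rho$ gives
\[
\sum_{A\notin\FRR}|\mathscr{T}(A,B)|\,\rho^{\mathcal{Z}(A)}
\le\rho^{\mathcal{Z}(B)}\prod_{i=1}^n(1+N_i\rho)^{\delta_i}
\le e^{1/3}\rho^{\mathcal{Z}(B)}\le\tfrac32\,\rho^{\mathcal{Z}(B)}\ .
\]
If $B\notin\FRR$, the term $A=B$ on the left equals $\rho^{\mathcal{Z}(B)}$
and does not occur in Proposition~\ref{recprop}. That proposition therefore
yields $X\le\frac12X+\frac32Y$, that is, $X\le3Y$. To conclude, use
$\mathcal{Z}(A)\le\delta_1+\cdots+\delta_n$ and the bound
$Y\le\|\Res^{(2)}\|^{d_1}$ from Proposition~\ref{factsprop}(ii).
\qed

\begin{theorem}[Sombra]
Every coefficient of $\Res$ satisfies $|r_A|\le\prod_{i=1}^nN_i^{\delta_i}$.
\end{theorem}

\noindent{\bf Proof:}
We follow the power argument of~\cite{Sombra}. Let
$R_k=\Res_{kd_1,\ldots,kd_n}$. Lemma~\ref{normlem} and induction on $n$ give
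$\log\|R_k\|=O(k^{n-1}\log k)$ as $k\to\infty$. Lemma~\ref{zerolem} and
{\bf A1}--{\bf A3} give
$R_k(F_1^k,\ldots,F_n^k)=\Res(F_1,\ldots,F_n)^{k^n}$. If all coefficients of
$F_i$ have modulus $1$, those of $F_i^k$ have modulus at most $N_i^k$, whence
\[
|\Res(F_1,\ldots,F_n)|\le\|R_k\|^{1/k^n}\ \prod_{i=1}^nN_i^{\delta_i}\ .
\]
Let $k\to\infty$, and apply Cauchy's estimate on the unit torus.
\qed

\section{Outlook}
\label{outlooksec}

An extension of the formula to multigraded resultants is proposed
in~\cite[\S9]{Abd}. The present proof isolates one thing that such an
extension requires, namely a substitute for Lemma~\ref{injlem}. The
divisibility argument does not carry over as it stands. For four trilinear
forms on $(\mathbb{P}^1)^3$, the resultant has degree $6$ in each form.
Whichever two monomials are singled out in each form, the differences of their
exponents make up a $4\times3$ matrix with entries in $\{0,\pm1\}$. Its minors
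have modulus at most $4$, so its rows satisfy a nontrivial integer relation
with all $|y_i|\le4$, whereas our argument would need $|y_1|\ge6$. It would be
interesting to know whether another choice of pivots in the analogue
of~(\ref{keyeq}) restores triangularity.

\begin{thebibliography}{99}

\bibitem{Abd}
A. Abdesselam, A combinatorial formula for the coefficients of
multidimensional resultants. arXiv preprint, first version July 2024.

\bibitem{AGS}
R. Andrews, A. Garg and \'E. Schost, Hilbert's Nullstellensatz is in the
counting hierarchy. Preprint arXiv:2602.17904, 2026.

\bibitem{CLO}
D. A. Cox, J. Little and D. O'Shea, {\it Using Algebraic Geometry}, 2nd ed.
Grad. Texts in Math. 185, Springer, New York, 2005.

\bibitem{CuetoD}
M. A. Cueto and A. Dickenstein, Some results on inhomogeneous discriminants.
Preprint arXiv:math/0610031, 2006.

\bibitem{Emiris}
I. Z. Emiris, T. Kalinka, C. Konaxis and T. Luu Ba, Sparse implicitization by
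interpolation: characterizing non-exactness and an application to computing
discriminants. Comput.-Aided Des. {\bf 45} (2013), 252--261.

\bibitem{GKZ}
I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, {\it Discriminants,
Resultants, and Multidimensional Determinants}. Birkh\"auser, Boston, 1994.

\bibitem{Hurwitz}
A. Hurwitz, \"Uber die Tr\"agheitsformen eines algebraischen Moduls.
Ann. Mat. Pura Appl. (3) {\bf 20} (1913), 113--151.

\bibitem{Jouanolou}
J.-P. Jouanolou, Le formalisme du r\'esultant. Adv. Math. {\bf 90} (1991),
117--263.

\bibitem{Kapranov}
M. M. Kapranov, A characterization of $A$-discriminantal hypersurfaces in
terms of the logarithmic Gauss map. Math. Ann. {\bf 290} (1991), 277--285.

\bibitem{Macaulay}
F. S. Macaulay, Some formulae in elimination. Proc. London Math. Soc.
{\bf 35} (1902), 3--27.

\bibitem{MorozovS}
A. Morozov and Sh. Shakirov, Analogue of the identity Log Det = Trace Log for
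resultants. Preprint arXiv:0804.4632, 2008.

\bibitem{Sombra}
M. Sombra, The height of the mixed sparse resultant. Amer. J. Math.
{\bf 126} (2004), 1253--1260.

\end{thebibliography}

\end{document}
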